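\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Ergodicity of Kuramoto and Winfree equations]{Ergodicity of Kuramoto and Winfree equations with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

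\begin{abstract}
We study populations of phase oscillators with distributed natural frequencies and mean-field coupling, subjected to a common Brownian noise and to no individual noise. This covers the Kuramoto model with a rotation-invariant noise and the Winfree model with a single Brownian motion. Without noise, these models may have many stationary states. We prove that any positive common noise makes them exponentially ergodic, whatever the strength and the sign of the coupling, for a class of frequency densities that contains all those of bounded variation. The rate is uniform in the size of the population, and the mean-field limit holds in law uniformly in time. Oscillators with equal natural frequencies merge exponentially fast, whereas oscillators with different natural frequencies never lock. The equation has no diffusion, and the mean field is a feedback which, for identical oscillators, can cancel the synchronizing effect of the noise. We show that the dispersion of the frequencies prevents this.
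\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 60H15, 37H15, 34C15, 37A25

\noindent\textbf{Keywords}: Kuramoto model, Winfree model, common noise, exponential ergodicity, uniform-in-time mean-field limit, Ott--Antonsen manifold

\tableofcontents

\section{Introduction}

We are concerned with the long-time behaviour of the nonlinear stochastic transport equation
\begin{equation}\label{eq:spde}
\dd m_t+\partial_\theta\Big[\big(\omega+\im(e^{-i\theta}I(m_t))\big)m_t\Big]\dd t
+\sigma\,\partial_\theta\Big[m_t\im(e^{-i\theta}\circ\dd B_t)\Big]=0 .
\end{equation}
The unknown $m_t$ is a random probability measure, the joint distribution of the phases $\theta$ and the natural frequencies $\omega$ in a population of oscillators. The \textit{common noise} $B$ is a real or complex Brownian motion, $\sigma$ is its intensity, and $\circ$ denotes Stratonovich integration. The mean field $I(m)$ is a function of the order parameters $Z_n(m):=\int e^{in\theta}\dd m$. The Kuramoto model is the case $I=KZ_1$.

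Equation \eqref{eq:spde} describes finite populations as well as infinite ones. Indeed, it is solved by the empirical measure $m^N_t$ of the pairs $(\theta^j_t,\omega_j)$, where
\begin{equation}\label{eq:particles}
\dd\theta^j_t=\omega_j\dd t+\im\Big(e^{-i\theta^j_t}\big[I(m^N_t)\dd t+\sigma\circ\dd B_t\big]\Big),\qquad 1\le j\le N .
\end{equation}

\subsection{Deterministic Kuramoto equations}
When $\sigma=0$, the outcome depends on the initial condition. Beyond a critical coupling, the incoherent state of the Kuramoto model coexists with a continuum of partially locked states. Several stable regimes may coexist if the frequency density $g$ is bimodal \cite{Martens}, and the same happens in the Winfree model \cite{AS}. The stability of stationary states is by now well understood, see \cite{Chiba,Dietert,FGG} and the review \cite{DF}. Ott and Antonsen \cite{OA1,OA2} discovered an invariant manifold on which the dynamics is finite-dimensional when $g$ is rational. It attracts sufficiently regular initial data \cite{DF}.

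Comparing finite and infinite populations over unbounded times is an old difficulty \cite{Strogatz}. Uniform-in-time estimates are available in regimes where the whole population synchronizes, see for instance \cite{CCHKK,CLP}.

\subsection{Common noise}
Uncoupled identical oscillators are synchronized by a common noise \cite{TT}. For large coupled populations, Nagai and Kori \cite{NK} pointed out that a theory was lacking. They treated Lorentzian frequencies by restricting the dynamics to the Ott--Antonsen manifold and averaging over a fast rotation, which makes the noise rotation-invariant. This gave them a stationary density for the order parameter. In simulations, they also saw a similar behaviour for Gaussian frequencies, and they observed that the noise destroys frequency locking. The Lorentzian analysis was taken further in \cite{PGRP}. Identical oscillators with a rotation-invariant noise are studied in \cite{GKM,GZTP}.

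These works leave the basic ergodic questions open. Does \eqref{eq:spde} have a unique stationary regime for a general $g$? Is it reached from every initial state? Does it describe large finite populations in the long run?

Uniqueness is known to be restored by a common noise in some other mean-field models. For a finite-dimensional additive noise, this is proved in \cite{Maillet,DMT} when the interaction is strongly contracting. In \cite{DMT}, two copies are coupled through the common noise, and the contraction handles the directions that the noise does not reach. We use the same division of tasks, with a different coupling and a different source of contraction. For diffusive equations stirred by a strong divergence-free noise, uniqueness is proved in \cite{GGM}. None of these results applies to \eqref{eq:spde}, which has neither diffusion nor a contracting interaction.

\subsection{Our contribution}
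We answer the three questions positively whenever the noise acts in all the directions of the mean field. There is no condition on the size of $I$ or of $\sigma>0$, and none on the initial phases. The density $g$ only needs to be H\"older continuous in $L^1$ with an exponent larger than $1/2$.

Theorem~\ref{th:main} gives exponential ergodicity, with the same constants for all frequency distributions in a weak neighbourhood of $g$. This neighbourhood contains the empirical distributions of large populations, so that we also obtain a uniform-in-time mean-field limit. Theorem~\ref{th:structure} describes the stationary regime. In our setting, it justifies the Ott--Antonsen reduction for arbitrary initial data, including singular ones, and proves the absence of frequency locking.

The main step is to show that two oscillators with the same frequency merge exponentially fast. For uncoupled oscillators, this is a classical consequence of the independence of the increments of the driving signal \cite{Furstenberg,Baxendale}. Here the signal contains the mean field, which depends on the whole past, and the conclusion is false in general (see Subsection~\ref{sec:examples}). We prove that, if the frequencies are dispersed, then the signal retains too little of its past, in the sense of relative entropy, to keep the two oscillators apart.

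\subsection{Further connections with the literature}
Several of our tools are borrowed. The M\"obius structure of the flow is described in \cite{MMS}. Analytic continuation in the frequency, used in Lemma~\ref{le:OA}, is due to \cite{OA1,OA2}. The energy functional in Lemma~\ref{le:energy} is Dietert's \cite{Dietert}. Coupling by a shift of the noise of finite entropy is standard for degenerate SPDEs \cite{EMS,HMS}, and square-summable memory is the uniqueness criterion of \cite{JO} for chains with complete connections. The passage from a negative Lyapunov exponent to the contraction of a small power of the distance goes back to Le Page \cite{LePage}. Finally, Step~3 in Subsection~\ref{sec:proofkey} is close in spirit to the data-rate theorems of control theory \cite{NE}.

\subsection{Organisation of the paper}
Section~\ref{sec:main} contains the assumptions, the statements and some examples. In Section~\ref{sec:theorems}, we deduce the two theorems from a synchronization estimate, Proposition~\ref{prop:key}. That estimate is proved in Section~\ref{sec:key}. Standard facts on the flow are proved in the Appendix.

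\subsection{Notation}
We identify a phase $\theta$ with the point $z=e^{i\theta}$ of the unit circle $\TT$. Frequencies belong to a closed interval $\Omega\subset\R$. We write $\M$ for the set of probability measures on $\TT\times\Omega$, and $\M_\nu$ for the compact subset of those with frequency marginal $\nu$. The Wasserstein distance on $\M$ for the bounded cost
\[
\varrho\big((z,\omega),(z',\omega')\big):=|z-z'|+\min(|\omega-\omega'|,1)
\]
is denoted by $\W$. It metrizes weak convergence. We use the same symbol for measures on $\Omega$, and we identify a density with the measure it defines.

For probability measures $P$ and $Q$, let $H=H(P|Q)$ be the relative entropy. We will use the classical inequalities
\begin{gather}
\textstyle\int f\,\dd P\le H+\log\int e^f\dd Q,\label{eq:ent1}\\
Q(A)\ge\exp\big(-(H+\log2)/P(A)\big),\label{eq:ent2}\\
\sup_A|P(A)-Q(A)|\le\min\big(\sqrt{H/2},\,1-\tfrac12e^{-H}\big).\label{eq:ent3}
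\end{gather}
For laws of processes, $H_t$ is the relative entropy of the restrictions to $[0,t]$. The letters $c$ and $C$ stand for positive constants that depend only on $\sigma$, $I$, $g$ and $\Omega$. They may change from line to line.

\section{Main result: ergodicity at any coupling strength}\label{sec:main}

\subsection{Stochastic transport equation and M\"obius flow}
Fix $\sigma>0$. The standard Brownian motion $B$ takes its values in a space $\V$. We treat two cases together:
\begin{itemize}
\item \textit{rotation-invariant noise}: $\V=\CC\simeq\R^2$ and $\Omega=\R$;
\item \textit{scalar noise}: $\V=\R$ and $\Omega$ is a compact subinterval of $(0,\infty)$.
\end{itemize}
Let $Y$ be a continuous $\V$-valued semimartingale, which we call the \textit{signal}. For $\omega\in\R$, let $\Phi^\omega_t$ be the flow, on the closed unit disc, of
\begin{equation}\label{eq:riccati}
\dd w_t=i\omega w_t\,\dd t+\tfrac12\,\dd Y_t-\tfrac12w_t^2\circ\dd\overline{Y}_t .
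\end{equation}
On $\TT$, this reads $\dd\theta_t=\omega\,\dd t+\im(e^{-i\theta_t}\circ\dd Y_t)$. Equation \eqref{eq:riccati} is the projective form of a linear equation in $SU(1,1)$, so $\Phi^\omega_t$ is a M\"obius automorphism of the disc. We choose a version that is continuous in $(t,\omega)$ and set
\[
\Phi^\omega_{s,t}:=\Phi^\omega_t\circ(\Phi^\omega_s)^{-1},\qquad
J_{s,t}(z,\omega):=|(\Phi^\omega_{s,t})'(z)|,\qquad J_t:=J_{0,t}.
\]
We write $\Phi_tm$ for the image of $m\in\M$ under $(z,\omega)\mapsto(\Phi^\omega_t(z),\omega)$.

By a \textit{solution} of \eqref{eq:spde} started from $m$, we mean a continuous adapted process such that
\begin{equation}\label{eq:lagrangian}
m_t=\Phi_tm,\qquad Y_t=\int_0^tI(m_s)\,\dd s+\sigma B_t .
\end{equation}
It solves \eqref{eq:spde} in the weak sense, by the chain rule, and it preserves the frequency marginal. If $m$ is an empirical measure, then \eqref{eq:lagrangian} is the system \eqref{eq:particles}.

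We record some properties of a M\"obius automorphism $\Phi$. With $a:=\Phi^{-1}(0)$, we have $\Phi(z)=e^{i\varphi}(z-a)/(1-\bar az)$ for some $\varphi\in\R$. Hence
\begin{equation}\label{eq:mobius}
|\Phi'(z)|=\frac{1-|a|^2}{|1-\bar az|^2},\qquad
|\Phi(z)-\Phi(z')|^2=|z-z'|^2\,|\Phi'(z)|\,|\Phi'(z')| .
\end{equation}
The mean of $|\Phi'|$ over $\TT$ is $1$. The \textit{distortion}
\[
\ell(\Phi):=\log\frac{1+|a|}{1-|a|}=\max_{\TT}\big|\log|\Phi'|\big|
\]
is subadditive under composition and satisfies $\ell(\Phi^{-1})=\ell(\Phi)$. For $z\in\TT$ and $0<r<1$,
\begin{equation}\label{eq:mobius2}
|\Phi'(z)|\le\frac{4e^{-\ell(\Phi)}}{|z-a|^2},\qquad
|\Phi(z)-\Phi(rz)|\le2(1-r)|\Phi'(z)| .
\end{equation}
The second bound follows from \eqref{eq:mobius} and $|1-\bar az|\le|1-r\bar az|+1-r\le2|1-r\bar az|$.

\subsection{Assumptions, existence and uniqueness of solutions}
The following two assumptions are in force throughout.

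\begin{assumption}\label{A1}
There exist $L\ge1$ and a Lipschitz function $F$, with values in $\V$, such that $I(m)=F(Z_1(m),\dots,Z_L(m))$. We set $\kappa:=\sup_\M|I|$.
\end{assumption}

\begin{assumption}\label{A2}
The probability density $g$ is supported in $\Omega$, and there exist $\alpha\in(1/2,1]$ and $C_g$ such that
\[
\int_\R|g(\omega+h)-g(\omega)|\,\dd\omega\le C_g|h|^\alpha,\qquad h\in\R .
\]
\end{assumption}

\subsubsection*{About Assumption~\ref{A1}}
No smallness, sign or symmetry is required. What matters is that $I$ and $B$ take their values in the same space.

\subsubsection*{About Assumption~\ref{A2}}
It holds with $\alpha=1$ if $g$ has bounded variation. This covers Gaussian, Lorentzian and uniform densities, and their finite mixtures.

Let $\chi$ be a Schwartz function of integral $1$ whose Fourier transform is supported in $(-1,1)$. Set $g_t:=g*(t\chi(t\,\cdot))$. Then
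\begin{equation}\label{eq:gt}
\operatorname{supp}\widehat{g_t}\subset(-t,t),\qquad\|g-g_t\|_{L^1}\le Ct^{-\alpha}.
\end{equation}
By Plancherel's formula, $\|g_{2t}-g_t\|_{L^2}\le Ct^{1/2-\alpha}$. Summing over $t=1,2,4,\dots$, we see that $g\in L^2(\R)$.

\medskip
Let $\Q$ be the law of $\sigma B$. We call a law $\p$ of the signal \textit{admissible} if, under $\p$, $Y_t=\int_0^tb_s\dd s+\sigma B_t$, where $b$ is $\V$-valued, progressively measurable for the filtration of $Y$, and bounded by $\kappa$. By Girsanov's theorem, $\p$ and $\Q$ are equivalent on bounded time intervals and
\begin{equation}\label{eq:entW}
\max\big(H_t(\p|\Q),H_t(\Q|\p)\big)\le\kappa^2t/(2\sigma^2).
\end{equation}
We may therefore regard the flow as one functional of $Y$, common to all admissible laws. The next statement is standard and is proved in the Appendix.

\begin{proposition}\label{prop:wp}
For every $m\in\M$, Equation \eqref{eq:lagrangian} has a unique solution. The law $\p^m$ of its signal is admissible, with drift $I(\Phi_tm)$. Given the past up to time $s$, the process $Y_{s+\cdot}-Y_s$ has law $\p^{m_s}$. Moreover:
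\begin{itemize}
\item[(i)] two solutions driven by the same $B$ satisfy $\E[\W(m_t,\widetilde m_t)]\le Ce^{Ct}\W(m,\widetilde m)$;
\item[(ii)] under any admissible law, $\E|\Phi^\omega_t(z)-\Phi^{\omega'}_t(z')|\le Ce^{Ct}\varrho((z,\omega),(z',\omega'))$;
\item[(iii)] under any admissible law, $\E[\exp(2|\log J_t(z,\omega)|)]\le2e^{Ct}$.
\end{itemize}
Here $z,z'\in\TT$ and $\omega,\omega'\in\Omega$ are arbitrary.
\end{proposition}

We write $\E^m$ for the expectation under $\p^m$, and $\mathscr P_t\phi(m):=\E^m[\phi(\Phi_tm)]$ for the semigroup. Girsanov's theorem also gives
\begin{equation}\label{eq:girsanov}
H_t(\p^m|\p^{\widetilde m})=\frac1{2\sigma^2}\,\E^m\int_0^t\big|I(\Phi_sm)-I(\Phi_s\widetilde m)\big|^2\dd s .
\end{equation}
In this formula, $\widetilde m$ is transported passively by the signal that $m$ generates.

\subsection{Uniqueness of the stationary regime}

\begin{definition}
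A probability measure $\pi$ on $\M_\nu$ is invariant if $\pi(\mathscr P_t\phi)=\pi(\phi)$ for all $t\ge0$ and all bounded Borel functions $\phi$.
\end{definition}

The semigroup is Feller by Proposition~\ref{prop:wp}(i). By the Krylov--Bogolyubov theorem, every nonempty compact set that is stable under the dynamics carries an invariant measure. This applies to $\M_\nu$. Uniqueness rests on the following estimate.

\begin{proposition}\label{prop:key}
There exist $\eta,c,C>0$ and $p\in(0,1)$ with the following property. If $\W(\nu,g)\le\eta$ and $m\in\M_\nu$, then
\[
\E^m\big[|\Phi^\omega_t(z)-\Phi^\omega_t(z')|^p\big]\le Ce^{-ct}|z-z'|^p,\qquad
t\ge0,\quad\omega\in\Omega,\quad z,z'\in\TT .
\]
\end{proposition}

Let $\mathcal N$ be the set of probability measures $\nu$ on $\Omega$ such that $\W(\nu,g)\le\eta$. Here is our main result.

\begin{theorem}\label{th:main}
For every $\nu\in\mathcal N$, there is a unique invariant measure $\pi_\nu$ on $\M_\nu$. Moreover, there exist $c,C,\gamma>0$ such that, for all $\nu,\widetilde\nu\in\mathcal N$, $m\in\M_\nu$, $\widetilde m\in\M_{\widetilde\nu}$, and every $1$-Lipschitz function $\phi$ on $(\M,\W)$,
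\begin{gather}
|\mathscr P_t\phi(m)-\pi_\nu(\phi)|\le Ce^{-ct},\qquad t\ge0,\label{eq:mixing}\\
|\pi_\nu(\phi)-\pi_{\widetilde\nu}(\phi)|\le C\,\W(\nu,\widetilde\nu)^\gamma,\label{eq:holder}\\
\sup_{t\ge0}|\mathscr P_t\phi(m)-\mathscr P_t\phi(\widetilde m)|\le C\,\W(m,\widetilde m)^\gamma.\label{eq:uniform}
\end{gather}
\end{theorem}

\begin{remark}
Suppose that $m^N_0$ converges weakly to some $m\in\M_g$. This holds almost surely if the initial pairs are sampled independently from $m$. For large $N$, the frequency marginal of $m^N_0$ is in $\mathcal N$. Then \eqref{eq:mixing} gives a rate for \eqref{eq:particles} that does not depend on $N$, and \eqref{eq:uniform} shows that $m^N_t$ converges in law to $m_t$ uniformly in $t$. In particular, the limits $N\to\infty$ and $t\to\infty$ commute. When $\sigma=0$, an estimate like \eqref{eq:uniform} fails as soon as there is an unstable stationary state.
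\end{remark}

To describe $\pi_\nu$, we need the Ott--Antonsen manifold. For $|w|\le1$, let $\mathrm P_w$ be the probability measure on $\TT$ with moments $\int z^n\dd\mathrm P_w=w^n$, $n\ge0$. It is the Poisson kernel if $|w|<1$, and $\delta_w$ if $|w|=1$. A M\"obius automorphism $\Phi$ sends $\mathrm P_w$ to $\mathrm P_{\Phi(w)}$. Let $\mathcal S$ be the set of analytic functions on the upper half-plane that are bounded by $1$, identified with their boundary values. We set
\[
\A:=\{m^w:w\in\mathcal S\},\qquad m^w(\dd z,\dd\omega):=\mathrm P_{w(\omega)}(\dd z)\,g(\omega)\dd\omega .
\]
This set is compact. Indeed, if $w_j\to w$ locally uniformly in $\mathcal S$, then $w_j^n\to w^n$ weakly-$*$ in $L^\infty(\R)$ for every $n$.

\begin{theorem}\label{th:structure}
Let $\nu\in\mathcal N$.
\begin{itemize}
\item[(i)] For $\pi_\nu$-almost every $m$, the conditional law $m(\dd z|\omega)$ is a Dirac mass for $\nu$-almost every $\omega$. Moreover, $\pi_g(\A)=1$.
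\item[(ii)] There is a strictly increasing function $\rho_\nu:\Omega\to\R$ such that, for every $m\in\M_\nu$, the lifted phase of any oscillator with natural frequency $\omega$ satisfies $\theta_t/t\to\rho_\nu(\omega)$, $\p^m$-almost surely.
\end{itemize}
In particular, when $\nu=g$, the distribution of the averaged frequencies has no atom.
\end{theorem}

\subsection{Discussions and examples}\label{sec:examples}

\subsubsection*{A prototype: the Kuramoto model}
Take $\V=\CC$ and $I=KZ_1$. Any $K\in\CC$ is allowed, so phase lags and repulsive couplings are included. Suppose that $K$ is real and that $g$ is Lorentzian, with centre $\omega_0$ and half-width $\Delta$. Then $Z_1(m^w)=w(\omega_0+i\Delta)$. On $\A$, the order parameter thus solves \eqref{eq:riccati} with $\omega=\omega_0+i\Delta$, and $x_t:=|Z_1(m_t)|^2$ solves
\[
\dd x_t=\Big(Kx_t(1-x_t)-2\Delta x_t+\frac{\sigma^2}2(1-x_t)^2\Big)\dd t+\sigma\sqrt{x_t}\,(1-x_t)\,\dd\beta_t
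\]
for a real Brownian motion $\beta$. The stationary density is proportional to
\[
(1-x)^{-2-2K/\sigma^2}\exp\Big(-\frac{4\Delta}{\sigma^2(1-x)}\Big),
\]
which is the formula of \cite{NK}. Our theorems show that it is the limit law for every initial state in $\M_g$, and that it is approached by large finite populations. For Gaussian or uniform frequencies, this closure is not available, but the theorems apply in the same way.

\subsubsection*{A variant: the Winfree model}
Take $\V=\R$ and $I(m)=K\int(1+\cos\theta)^L\dd m$. The oscillators obey
\[
\dd\theta_t=\omega\,\dd t-\sin\theta_t\,\big[I(m_t)\dd t+\sigma\circ\dd B_t\big].
\]
With $L=1$, a uniform density $g$ and $\sigma=0$, this is the model of \cite{AS}. A single Brownian motion of any positive intensity makes it exponentially ergodic.

\subsubsection*{An example without uniqueness}
The set $\mathcal N$ cannot be replaced by the set of all frequency distributions. Take $\V=\CC$, $I=KZ_1$ and $\nu=\delta_0$. Assume that $K<-\sigma^2/2$, the regime in which full synchrony is unstable \cite{PGRP,GZTP}. The Dirac masses form a compact stable set, which carries an invariant measure. On the other hand, if the phases have initial law $\mathrm P_{w_0}$ with $|w_0|<1$, then they have law $\mathrm P_{w_t}$ at time $t$, and $U_t:=-\log(1-|w_t|^2)$ satisfies
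\[
\dd U_t=\big(K|w_t|^2+\sigma^2/2\big)\dd t+\sigma\re(\bar w_t\,\dd B_t).
\]
The drift is negative near the unit circle. By It\^o's formula, $\sup_t\E[e^{\varepsilon U_t}]<\infty$ for small $\varepsilon>0$. Hence $(w_t)$ has an invariant law on the open disc, which gives a second invariant measure on $\M_{\delta_0}$.

\subsubsection*{Conclusion}
Uniqueness comes from the noise and from the dispersion of the frequencies together. Our method also needs the response of an oscillator to the signal to be a first harmonic, and the noise to span the values of $I$. In particular, it covers Kuramoto coupling with the rotation-invariant noise that results from the averaging in \cite{NK}, but not Kuramoto coupling with a scalar noise. We do not estimate how the constants degenerate as $\sigma\to0$.

\section{Proof of Theorems~\ref{th:main} and~\ref{th:structure}}\label{sec:theorems}

In this section, we take Proposition~\ref{prop:key} for granted. We fix $\nu\in\mathcal N$. None of the constants $c$, $C$ below depends on $\nu$. For $m,\widetilde m\in\M_\nu$, set
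\[
D(m,\widetilde m):=\inf\int|z-\widetilde z|^p\,\dd\Pi\le2,
\]
where the infimum is over the couplings $\Pi$ of $m$ and $\widetilde m$ that are supported by $\{\omega=\widetilde\omega\}$. Since $|z-\widetilde z|\le2|z-\widetilde z|^p$ on $\TT$, we have
\begin{equation}\label{eq:WD}
\W\le2D\le3\sqrt D,\qquad|I(m)-I(\widetilde m)|^2\le CD(m,\widetilde m).
\end{equation}

\subsection{First preliminary estimate: entropy of the signal}

\begin{lemma}\label{le:entropy}
For all $m,\widetilde m\in\M_\nu$ and $t\ge0$,
\[
\E^m[D(\Phi_tm,\Phi_t\widetilde m)]\le Ce^{-ct}D(m,\widetilde m),\qquad
H_t(\p^m|\p^{\widetilde m})\le CD(m,\widetilde m).
\]
\end{lemma}

\begin{proof}
For the first bound, transport a coupling $\Pi$ by the flow and apply Proposition~\ref{prop:key}. The second follows from the first, \eqref{eq:girsanov} and \eqref{eq:WD}.
\end{proof}

\subsection{Second preliminary estimate: contraction of the semigroup}
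For a bounded Borel function $\phi$ on $\M_\nu$, let $\osc\phi:=\sup\phi-\inf\phi$, and let $[\phi]$ be the Lipschitz constant of $\phi$ with respect to $\sqrt D$.

\begin{lemma}\label{le:gap}
We have $\osc\mathscr P_t\phi+[\mathscr P_t\phi]\le Ce^{-ct}(\osc\phi+[\phi])$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Write
\[
\mathscr P_t\phi(m)-\mathscr P_t\phi(\widetilde m)
=\E^m\big[\phi(\Phi_tm)-\phi(\Phi_t\widetilde m)\big]+(\E^m-\E^{\widetilde m})\big[\phi(\Phi_t\widetilde m)\big].
\]
We bound the first term by Lemma~\ref{le:entropy} and Jensen's inequality, and the second by Lemma~\ref{le:entropy} and \eqref{eq:ent3}. With $D=D(m,\widetilde m)\le2$, we find $C_1>0$ and $\varepsilon\in(0,1)$ such that
\[
|\mathscr P_t\phi(m)-\mathscr P_t\phi(\widetilde m)|\le C_1e^{-ct}[\phi]\sqrt D+\min\big(C_1\sqrt D,1-\varepsilon\big)\osc\phi .
\]
Therefore
\begin{equation}\label{eq:DF}
\begin{aligned}
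[\mathscr P_t\phi]&\le C_1\osc\phi+C_1e^{-ct}[\phi],\\
\osc\mathscr P_t\phi&\le(1-\varepsilon)\osc\phi+2C_1e^{-ct}[\phi].
\end{aligned}
\end{equation}
Let $\|\phi\|:=\osc\phi+\varepsilon[\phi]/(2C_1)$. For $T$ large, \eqref{eq:DF} gives $\|\mathscr P_T\phi\|\le(1-\varepsilon/2)\|\phi\|$. It also gives $\|\mathscr P_t\phi\|\le C\|\phi\|$ for all $t$. We conclude by iteration.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}
If $\phi$ is $1$-Lipschitz for $\W$, then $\osc\phi\le3$, and $[\phi]\le3$ by \eqref{eq:WD}. Lemma~\ref{le:gap} gives $\osc\mathscr P_t\phi\le Ce^{-ct}$ on $\M_\nu$. Integrating against any invariant measure yields \eqref{eq:mixing}, and hence uniqueness.

By Proposition~\ref{prop:wp}(i), there is a constant $C_2$ such that
\begin{equation}\label{eq:finite}
|\mathscr P_t\phi(m)-\mathscr P_t\phi(\widetilde m)|\le Ce^{C_2t}\,\W(m,\widetilde m).
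\end{equation}
Set $\gamma:=c/(c+C_2)$, with $c$ as in \eqref{eq:mixing}, and $t(\delta):=(c+C_2)^{-1}\log^+(1/\delta)$. Then $e^{-ct(\delta)}+\delta e^{C_2t(\delta)}\le C\delta^\gamma$ for $0<\delta\le3$.

Let $\delta=\W(\nu,\widetilde\nu)$. Apply \eqref{eq:mixing} and \eqref{eq:finite} at time $t(\delta)$ to the two states with marginals $\nu$ and $\widetilde\nu$ in which all the phases are zero. This proves \eqref{eq:holder}.

Next, let $\delta=\W(m,\widetilde m)$, so that $\W(\nu,\widetilde\nu)\le\delta$. For $t\le t(\delta)$, we use \eqref{eq:finite}. For $t\ge t(\delta)$, we use \eqref{eq:mixing} and \eqref{eq:holder}. This proves \eqref{eq:uniform}.\qed

\subsection{Proof of Theorem~\ref{th:structure}}
\textit{Step 1. Proof of (i).} Let
\[
G(m):=\iiint|z-z'|^p\,m(\dd z|\omega)\,m(\dd z'|\omega)\,\nu(\dd\omega).
\]
Proposition~\ref{prop:key} gives $\mathscr P_tG\le Ce^{-ct}$, so that $\pi_\nu(G)=0$. Next, the compact set $\A$ is stable under the dynamics, by Lemma~\ref{le:OA} below. It thus carries an invariant measure, which must be $\pi_g$.

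\smallskip
\textit{Step 2. Existence of $\rho_\nu$.} Let $\Theta^\omega_{s,t}:\R\to\R$ be the lift of $\Phi^\omega_{s,t}$ that is continuous in $t$ and equal to the identity at $t=s$. Set $X^\omega_{s,t}:=\Theta^\omega_{s,t}(0)$. The lift is increasing and commutes with translation by $2\pi$. Hence
\begin{equation}\label{eq:lift}
|\Theta^\omega_{s,t}(\theta)-\theta-X^\omega_{s,t}|\le2\pi,\qquad
|X^\omega_{0,t}-X^\omega_{0,s}-X^\omega_{s,t}|\le2\pi .
\end{equation}
Fix $x\in\R$. Let $A:=\{\limsup_nX^\omega_{0,n}/n>x\}$ and $u(m):=\p^m(A)$. By \eqref{eq:lift} and the Markov property, $u(m_n)$ is the conditional probability of $A$ given the past up to time $n$. In particular, $\mathscr P_nu=u$.

The entropy bound in Lemma~\ref{le:entropy} is uniform in time, so \eqref{eq:ent3} gives $[u]<\infty$. By Lemma~\ref{le:gap}, $u$ is constant on $\M_\nu$. By martingale convergence, this constant is $0$ or $1$. Thus $\limsup_nX^\omega_{0,n}/n$ is almost surely equal to a constant that does not depend on $m\in\M_\nu$. The same holds for the lower limit.

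If $m_0$ has law $\pi_\nu$, then $Y$ has stationary increments. By \eqref{eq:lift} and Kingman's subadditive ergodic theorem, the two constants have a common value $\rho_\nu(\omega)$. Finally, $X^\omega_{0,t}$ is the sum of a Lipschitz process and a martingale with bracket at most $\sigma^2t$. So $\rho_\nu(\omega)$ is finite and the convergence holds along real times. By \eqref{eq:lift}, it holds for every initial phase.

\smallskip
\textit{Step 3. Strict monotonicity.} Let $\omega<\omega'$ and $T:=8\pi/(\omega'-\omega)$. Consider the events
\[
A_j:=\big\{X^{\omega'}_{jT,(j+1)T}-X^\omega_{jT,(j+1)T}>6\pi\big\}.
\]
For the null signal, the difference equals $8\pi$. The support theorem \cite[Chap.~VI]{IW} thus gives $\Q(A_0)>0$. By \eqref{eq:ent2}, \eqref{eq:entW} and the Markov property, there is $\varepsilon>0$ such that every $A_j$ has conditional probability at least $\varepsilon$ given the past up to time $jT$.

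The comparison theorem gives $\Theta^{\omega'}_{jT,(j+1)T}\ge\Theta^\omega_{jT,(j+1)T}$. On $A_j$, the difference of these two functions is at least $2\pi$ everywhere, by \eqref{eq:lift}. By induction,
\[
X^{\omega'}_{0,nT}-X^\omega_{0,nT}\ge2\pi\sum_{j<n}\mathbf 1_{A_j}.
\]
The law of large numbers for martingales yields $\rho_\nu(\omega')-\rho_\nu(\omega)\ge2\pi\varepsilon/T$.\qed

\section{Proof of Proposition~\ref{prop:key}}\label{sec:key}

\subsection{Ansatz}
With $z_t=\Phi^\omega_t(z)$, the derivative of the flow satisfies
\begin{equation}\label{eq:logJ}
\dd\log J_t(z,\omega)=-\re(\bar z_t\circ\dd Y_t).
\end{equation}
When $\V=\CC$, its drift is $-\sigma^2/2-\re(\bar z_tI(m_t))$. The second term may be much larger than the first, and we do not try to estimate it. Instead, we compare the law of the signal with one reference law. Let $m^*\in\A$ be the incoherent state, which corresponds to $w=0$, and write $\p^*:=\p^{m^*}$. We will show that $J_t$ is exponentially small under $\p^*$, and that the relative entropy of $\p^m$ with respect to $\p^*$ grows too slowly to change this.

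The following lemma reduces exponential decay to an estimate at a single time.

\begin{lemma}\label{le:iteration}
Let $\mathcal K\subset\M$ be stable under the dynamics. Let $\omega\in\Omega$ and $1\le T\le T_0$. Assume that $\E^m[\log J_T(z,\omega)]\le-1$ for all $m\in\mathcal K$ and $z\in\TT$. Then there exist $p\in(0,1)$ and $c,C>0$, depending only on $T_0$, $\kappa$ and $\sigma$, such that
\[
\E^m[J_t(z,\omega)^p]\le Ce^{-ct},\qquad m\in\mathcal K,\quad z\in\TT,\quad t\ge0 .
\]
\end{lemma}

\begin{proof}
For $0<p\le1$, we have $e^{px}\le1+px+p^2e^{2|x|}$. By Proposition~\ref{prop:wp}(iii),
\[
\E^m[J_T^p]\le1-p+2p^2e^{CT_0}\le1-p/2
\]
for small $p$. We conclude with the chain rule, the Markov property, and Proposition~\ref{prop:wp}(iii) on the last incomplete interval.
\end{proof}

\subsection{Phase mixing under an arbitrary signal}
The next two estimates do not depend on the size of the signal. We first prove them for piecewise linear signals. We then use the Wong--Zakai theorem \cite[Chap.~VI]{IW}: for fixed $t$, $\omega$ and $w$, the value $\Phi^\omega_t(w)$ computed from the polygonal approximations of $Y$ converges in probability to the one computed from $Y$. Almost sure statements refer to $\Q$, and hence to every admissible law.

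\begin{lemma}\label{le:OA}
Let $m,\widetilde m\in\A$ and $t>0$. Almost surely, $\Phi_tm\in\A$ and
\[
\sup_{n\ge1}|Z_n(\Phi_tm)-Z_n(\Phi_t\widetilde m)|\le Ct^{-\alpha}.
\]
Consequently, there is a constant $C_0$ such that
\begin{equation}\label{eq:C0}
H_t(\p^m|\p^{\widetilde m})\le C_0,\qquad m,\widetilde m\in\A,\quad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m^w$ and $\widetilde m=m^{\widetilde w}$, and let $Y$ be piecewise linear. For $\im\omega\ge0$, let $w_t(\omega)$ and $\widetilde w_t(\omega)$ be the solutions of \eqref{eq:riccati} started from $w(\omega)$ and $\widetilde w(\omega)$. Since
\[
\partial_t|w_t|^2=-2(\im\omega)|w_t|^2+(1-|w_t|^2)\re(\bar w_t\dot Y_t),
\]
the closed disc is stable. Hence $w_t\in\mathcal S$ and $\Phi_tm=m^{w_t}$. The same holds for $\widetilde w_t$. Subtracting the two equations gives
\[
w_t-\widetilde w_t=e^{i\omega t}(w-\widetilde w)\exp\Big(-\frac12\int_0^t(w_s+\widetilde w_s)\,\dd\overline Y_s\Big).
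\]
Thus $w_t^n-\widetilde w_t^n=e^{i\omega t}h(\omega)$, where $h$ is bounded and analytic in the upper half-plane.

By \eqref{eq:gt}, the integrable function $e^{i\omega t}g_t(\omega)$ has only positive frequencies. It therefore belongs to the Hardy space $H^1$ of the upper half-plane. So does its product with $h$, whose integral over $\R$ must vanish. It follows that
\[
\Big|\int_\R(w_t^n-\widetilde w_t^n)\,g\,\dd\omega\Big|
=\Big|\int_\R(w_t^n-\widetilde w_t^n)(g-g_t)\,\dd\omega\Big|\le2\|g-g_t\|_{L^1}\le Ct^{-\alpha}.
\]

Now let $Y$ have law $\Q$. By the Wong--Zakai theorem and Fubini's theorem, along a subsequence of polygonal approximations, $w_t$ and $\widetilde w_t$ converge almost surely for almost every real $\omega$. The set $\mathcal S$ is weakly-$*$ closed in $L^\infty(\R)$, so both conclusions pass to the limit. Finally, \eqref{eq:C0} follows from \eqref{eq:girsanov}, because $I$ is bounded and $2\alpha>1$.
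\end{proof}

Outside $\A$, the phases may depend on $\omega$ in a merely measurable way. We then move them slightly into the disc, at a logarithmic cost.

\begin{lemma}\label{le:energy}
Let $m\in\M_g$ and $0<r<1$. Set $Z^r_n(t):=\int\Phi^\omega_t(rz)^n\,m(\dd z,\dd\omega)$. Almost surely,
\[
\sum_{n\ge1}\int_0^\infty\big|Z^r_n(t)-Z_n(\Phi_tm^*)\big|^2\dd t\le2\pi\|g\|_{L^2}^2\log\frac1{1-r^2}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be piecewise linear and fix $R,T>0$. For $n\ge0$, define
\begin{align*}
h_n(t,\omega)&:=\int_\TT\Phi^\omega_t(rz)^n\,m(\dd z|\omega)-\Phi^\omega_t(0)^n,\\
u_n(t,\xi)&:=\int_{-R}^Re^{i\omega\xi}\,h_n(t,\omega)\,g(\omega)\,\dd\omega .
\end{align*}
Then $u_0=0$, and \eqref{eq:riccati} gives
\[
\frac1n\,\partial_tu_n=\partial_\xi u_n+\tfrac12\dot Y_t\,u_{n-1}-\tfrac12\overline{\dot Y_t}\,u_{n+1},\qquad n\ge1 .
\]
By compactness, there is $r_1<1$ such that $|h_n|\le2r_1^n$ on $[0,T]\times[-R,R]$. Since $g\in L^2$, the norms of $u_n$ and $\partial_\xi u_n$ in $L^2(\dd\xi)$ decay geometrically in $n$. We may thus differentiate
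\[
\mathcal E(t):=\sum_{n\ge1}\frac1n\int_0^\infty|u_n(t,\xi)|^2\dd\xi
\]
term by term. We obtain
\[
\mathcal E'(t)=-\sum_{n\ge1}|u_n(t,0)|^2+\sum_{n\ge1}\int_0^\infty\re\big(\dot Y_t\,u_{n-1}\bar u_n-\dot Y_t\,u_n\bar u_{n+1}\big)\dd\xi .
\]
The last sum telescopes to zero. Moreover, $|h_n(0,\cdot)|\le r^n$. By Plancherel's formula,
\[
\sum_{n\ge1}\int_0^T|u_n(t,0)|^2\dd t\le\mathcal E(0)\le2\pi\|g\|_{L^2}^2\sum_{n\ge1}\frac{r^{2n}}n .
\]
As $R\to\infty$, $u_n(t,0)$ tends to $Z^r_n(t)-Z_n(\Phi_tm^*)$. This proves the claim for piecewise linear signals. By the Wong--Zakai theorem and bounded convergence, every finite partial sum of integrals over $[0,T]$ converges in probability along the polygonal approximations of $Y$. The general case follows.
\end{proof}

We also need two facts on the uncoupled system, proved in the Appendix. For $\boldsymbol\omega\in\Omega^k$, let $\Gamma(\boldsymbol\omega)\in[1,\infty]$ be the smallest constant such that, for all $z_1,\dots,z_k\in\TT$, the law of $(\Phi_1^{\omega_j}(z_j))_{j\le k}$ under $\Q$ is bounded by $\Gamma(\boldsymbol\omega)$ times the uniform law on $\TT^k$. Testing against continuous functions shows that $\Gamma$ is lower semicontinuous, hence measurable.

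\begin{lemma}\label{le:wiener}
\begin{itemize}
\item[(i)] If $\omega_1^2,\dots,\omega_k^2$ are distinct and nonzero, then $\Gamma(\boldsymbol\omega)<\infty$. For $k=1$, $\Gamma$ is bounded on $\Omega$.
\item[(ii)] For every $R>0$, $\inf_{\omega\in\Omega}\Q(\ell(\Phi^\omega_1)>R)>0$.
\end{itemize}
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:proofkey}

\noindent\textit{Proof outline.}
\begin{itemize}
\item \textit{Steps 1 and 2.} On $\A$, the signal has a finite memory in the sense of \eqref{eq:C0}. We deduce that the distortion of the flow becomes large, and that a given oscillator is unlikely to lie in the small region that the flow expands. This gives exponential contraction under $\p^*$.
\item \textit{Step 3.} An admissible signal has a bounded entropy rate. It cannot produce exponential expansion at many different frequencies at once.
\item \textit{Step 4.} Together with Lemma~\ref{le:energy}, this shows that every state of $\M_g$ produces the same mean field as $m^*$ in time average.
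\item \textit{Step 5.} We transfer the contraction from $\p^*$ to $\p^m$. Only one finite time is involved, so we may perturb $g$.
\end{itemize}

\begin{proof}
\textit{Step 1.} We claim that there is $\varepsilon_0>0$ with the following property. For every $R>0$, there is an integer $T_R$ such that, for every $\omega\in\Omega$,
\begin{equation}\label{eq:distortion}
\max_{t\in\{1,\dots,T_R\}}\ \inf_{m\in\A}\p^m\big(\ell(\Phi^\omega_t)\ge R\big)\ge\varepsilon_0/2 .
\end{equation}
Take $\varepsilon_0:=\exp(-2(C_0+\log2))$. By \eqref{eq:ent2} and \eqref{eq:C0}, for any event $A$ that depends on a bounded time interval,
\begin{equation}\label{eq:transfer}
\p^*(A)\ge1/2\quad\Longrightarrow\quad\inf_{m\in\A}\p^m(A)\ge\varepsilon_0 .
\end{equation}

Let $\tau$ be the first integer $n$ such that $\ell(\Phi^\omega_n)\ge2R$. By subadditivity, $\ell(\Phi^\omega_{n,n+1})>4R$ implies $\tau\le n+1$. By Lemma~\ref{le:wiener}(ii), \eqref{eq:ent2} and \eqref{eq:entW}, the former event has conditional probability bounded below, given the past up to time $n$. The bound is uniform in $n$, $m$ and $\omega$. We can therefore choose $T_R$ such that $\p^m(\tau\le T_R)\ge1/2$ for all $m$ and $\omega$.

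Fix $\omega$. If $\p^*(\ell(\Phi^\omega_t)\ge R)\ge1/2$ for some $t\in\{1,\dots,T_R\}$, then \eqref{eq:distortion} follows from \eqref{eq:transfer}. Otherwise, \eqref{eq:transfer} gives
\[
\p^m\big(\ell(\Phi^\omega_t)<R\big)\ge\varepsilon_0,\qquad m\in\A,\quad t\in\{0,\dots,T_R\}.
\]
Since $\A$ is stable, the Markov property at time $\tau$ shows that the event
\[
\{\tau\le T_R,\ \ell(\Phi^\omega_{\tau,T_R})<R\}
\]
has $\p^m$-probability at least $\varepsilon_0/2$ for every $m\in\A$. On this event,
\[
\ell(\Phi^\omega_{T_R})\ge\ell(\Phi^\omega_\tau)-\ell(\Phi^\omega_{\tau,T_R})\ge R .
\]
This proves \eqref{eq:distortion}.

\medskip
\textit{Step 2.} Let $m\in\A$, $z\in\TT$, $\omega\in\Omega$ and $t\ge1$. Set $z_1:=\Phi^\omega_1(z)$ and $a:=(\Phi^\omega_{1,1+t})^{-1}(0)$. By the chain rule and \eqref{eq:mobius2},
\begin{equation}\label{eq:split}
\log J_{1+t}(z,\omega)\le\log J_1(z,\omega)+\log4-\ell(\Phi^\omega_{1,1+t})+2\log\frac1{|z_1-a|}.
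\end{equation}
Let $\Q'$ be the law under which the signal follows $\Q$ on $[0,1]$, and its increments after time $1$ are independent of the past, with law $\p^*$. The chain rule for entropy, \eqref{eq:entW} and \eqref{eq:C0} give
\[
H_{1+t}(\p^m|\Q')=H_1(\p^m|\Q)+\E^m\big[H_t(\p^{m_1}|\p^*)\big]\le\frac{\kappa^2}{2\sigma^2}+C_0 .
\]
Under $\Q'$, the points $z_1$ and $a$ are independent, and $z_1$ has a bounded density by Lemma~\ref{le:wiener}(i). So the $\Q'$-expectation of $|z_1-a|^{-1/2}$ is at most $C$. By \eqref{eq:ent1}, the last term in \eqref{eq:split} has $\p^m$-expectation at most $C$. Using the Markov property, we get
\[
\E^m[\log J_{1+t}(z,\omega)]\le C_3-\inf_{m'\in\A}\E^{m'}[\ell(\Phi^\omega_t)],
\]
where $C_3$ does not depend on $m$, $z$, $\omega$ or $t$.

Choose $R:=2(C_3+1)/\varepsilon_0$. By \eqref{eq:distortion}, for every $\omega$, there is $t\le T_R$ for which the right-hand side is at most $-1$. Lemma~\ref{le:iteration}, with $\mathcal K=\A$ and $T_0=1+T_R$, provides $p_*,c_*,C_*>0$ such that
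\begin{equation}\label{eq:reference}
\E^{m^*}[J_t(z,\omega)^{p_*}]\le C_*e^{-c_*t},\qquad z\in\TT,\quad\omega\in\Omega,\quad t\ge0 .
\end{equation}

\medskip
\textit{Step 3.} Define
\[
\lambda(t):=\sup\int\E[\log^+J_t(z,\omega)]\,m(\dd z,\dd\omega),
\]
where the supremum is over all $m\in\M_g$ and all admissible laws. By Proposition~\ref{prop:wp}(iii), the integrand is at most $C(1+t)$. We claim that
\begin{equation}\label{eq:lambda}
\lambda(t)=o(t)\quad\text{as }t\to\infty .
\end{equation}
Let $k\ge1$ and $t\ge1$, and fix points $(z_j,\omega_j)_{j\le k}$. By the chain rule,
\[
\sum_{j\le k}\log^+J_t(z_j,\omega_j)\le\sum_{j\le k}\log^+J_1(z_j,\omega_j)+\log\Xi,
\]
where
\[
\Xi:=\prod_{j\le k}\Big(1+J_{1,t}\big(\Phi_1^{\omega_j}(z_j),\omega_j\big)\Big).
\]
Under $\Q$, the functions $J_{1,t}(\cdot,\omega_j)$ are independent of the points $\Phi_1^{\omega_j}(z_j)$, and each of them has mean $1$ over $\TT$. So the $\Q$-expectation of $\Xi$ is at most $2^k\Gamma(\boldsymbol\omega)$. We apply \eqref{eq:ent1} and \eqref{eq:entW}, and take the minimum with the crude bound $Ckt$. Under any admissible law,
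\[
\sum_{j\le k}\E[\log^+J_t(z_j,\omega_j)]\le Ck+\frac{\kappa^2t}{2\sigma^2}+\min\big(\log\Gamma(\boldsymbol\omega),Ckt\big).
\]
The entropy term does not grow with $k$. Integrating against $m^{\otimes k}$ and dividing by $kt$, we obtain
\[
\frac{\lambda(t)}t\le\frac Ct+\frac{\kappa^2}{2\sigma^2k}+\int\min\Big(\frac{\log\Gamma(\boldsymbol\omega)}{kt},C\Big)\,g^{\otimes k}(\boldsymbol\omega)\,\dd\boldsymbol\omega .
\]
By Lemma~\ref{le:wiener}(i), $\Gamma$ is finite almost everywhere. The integral thus tends to $0$ as $t\to\infty$. Since $k$ is arbitrary, \eqref{eq:lambda} follows.

\medskip
\textit{Step 4.} With the same supremum as in Step 3, we claim that
\begin{equation}\label{eq:S}
S(T):=\sup\,\E\int_0^T\big|I(\Phi_tm)-I(\Phi_tm^*)\big|^2\dd t=o(T)\quad\text{as }T\to\infty .
\end{equation}
Fix $\varepsilon>0$ and take $r:=1-e^{-2\varepsilon T}$. By \eqref{eq:mobius2},
\[
|\Phi^\omega_t(z)-\Phi^\omega_t(rz)|\le2e^{-\varepsilon T}+2\cdot\mathbf 1_{\{\log J_t(z,\omega)>\varepsilon T\}} .
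\]
By Markov's inequality, for $n\le L$ and $t\le T$,
\[
\E\big|Z_n(\Phi_tm)-Z^r_n(t)\big|^2\le2\,\E\big|Z_n(\Phi_tm)-Z^r_n(t)\big|\le4L\Big(e^{-\varepsilon T}+\frac{\lambda(t)}{\varepsilon T}\Big).
\]
By Step 3, the right-hand side tends to $0$ as $T\to\infty$, uniformly in $t\le T$. On the other hand, Lemma~\ref{le:energy} gives
\[
\sum_{n\le L}\int_0^T\big|Z^r_n(t)-Z_n(\Phi_tm^*)\big|^2\dd t\le4\pi\|g\|_{L^2}^2\,\varepsilon T .
\]
By Assumption~\ref{A1}, $\limsup_TS(T)/T\le C\varepsilon$. This proves \eqref{eq:S}.

\medskip
\textit{Step 5.} Let $\nu$ be any probability measure on $\Omega$, and let $m\in\M_\nu$. Keep the phases of $m$, and move its frequencies along an optimal coupling of $\nu$ and $g$. This gives $m'\in\M_g$ with $\W(m,m')\le\W(\nu,g)$. By Proposition~\ref{prop:wp}(ii), and because $I$ is bounded,
\[
\E^m\big|I(\Phi_tm)-I(\Phi_tm')\big|^2\le Ce^{Ct}\,\W(\nu,g).
\]
The law $\p^m$ is admissible, so Step 4 applies to the state $m'$ under $\p^m$. By \eqref{eq:girsanov},
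\[
H_T(\p^m|\p^*)\le\sigma^{-2}S(T)+Ce^{CT}\,\W(\nu,g).
\]
Now apply \eqref{eq:ent1} with $f=p_*\log J_T(z,\omega)$, and use \eqref{eq:reference}:
\[
p_*\,\E^m[\log J_T(z,\omega)]\le\sigma^{-2}S(T)+\log C_*-c_*T+Ce^{CT}\,\W(\nu,g).
\]
By \eqref{eq:S}, we can fix $T\ge1$ such that the first three terms add up to at most $-2p_*$. We then fix $\eta>0$ such that $Ce^{CT}\eta\le p_*$. If $\W(\nu,g)\le\eta$, then
\[
\E^m[\log J_T(z,\omega)]\le-1,\qquad m\in\M_\nu,\quad z\in\TT,\quad\omega\in\Omega .
\]
Lemma~\ref{le:iteration}, with $\mathcal K=\M_\nu$, gives $\E^m[J_t(z,\omega)^p]\le Ce^{-ct}$, where $p$, $c$ and $C$ do not depend on $\nu$. Finally, \eqref{eq:mobius} and the Cauchy--Schwarz inequality yield
\begin{align*}
\E^m\big[|\Phi^\omega_t(z)-\Phi^\omega_t(z')|^p\big]
&=|z-z'|^p\,\E^m\big[J_t(z,\omega)^{p/2}J_t(z',\omega)^{p/2}\big]\\
&\le Ce^{-ct}|z-z'|^p.\qedhere
\end{align*}
\end{proof}

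\appendix
\section{}

\subsection{Proof of Proposition~\ref{prop:wp}}
Let $b$ and $b'$ be $\V$-valued progressively measurable processes bounded by $\kappa$. Let $\theta$ and $\theta'$ be phases with frequencies $\omega$ and $\omega'$, driven by the signals $\int b+\sigma B$ and $\int b'+\sigma B$. In It\^o form, the coefficients are Lipschitz in the phase, with constants that depend only on $\kappa$ and $\sigma$. Write $\|\cdot\|_2$ for the $L^2$ norm of a random variable. It\^o's formula and Gr\"onwall's lemma give
\[
\|\theta_t-\theta'_t\|_2\le e^{Ct}\big(|\theta_0-\theta'_0|+t|\omega-\omega'|\big)+\int_0^te^{C(t-s)}\|b_s-b'_s\|_2\,\dd s .
\]
Since the circle is bounded, we deduce that
\[
\|e^{i\theta_t}-e^{i\theta'_t}\|_2\le Ce^{Ct}\varrho\big((e^{i\theta_0},\omega),(e^{i\theta'_0},\omega')\big)+\int_0^te^{C(t-s)}\|b_s-b'_s\|_2\,\dd s .
\]
Taking $b=b'$ proves (ii).

Let $m_t$ and $m'_t$ be the images of $m$ and $m'$ under the two flows. Integrate the last bound against an optimal coupling and use Minkowski's inequality:
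\[
\|\W(m_t,m'_t)\|_2\le Ce^{Ct}\,\W(m,m')+\int_0^te^{C(t-s)}\|b_s-b'_s\|_2\,\dd s .
\]
The function $I$ is Lipschitz for $\W$. Hence $b\mapsto(I(m_t))_{t\ge0}$ is a contraction for the norm $\sup_te^{-At}\|b_t\|_2$ when $A$ is large. This gives existence and uniqueness. Gr\"onwall's lemma gives (i). The description of $\p^m$ follows from Girsanov's theorem, and the Markov property follows from uniqueness and the flow property.

Finally, by \eqref{eq:logJ}, $\log J_t$ is the sum of a martingale with bracket at most $\sigma^2t$ and a drift term bounded by $(\kappa+\sigma^2)t$. This proves (iii), with a constant that depends only on $\kappa$ and $\sigma$.\qed

\subsection{Proof of Lemma~\ref{le:wiener}}
(i) Under $\Q$, the $k$ phases solve a Stratonovich equation on $\TT^k$ with drift $V_0=\sum_j\omega_j\partial_j$. In both cases, $V_1=\sum_j\sin\theta_j\,\partial_j$ is one of the noise fields, up to a constant factor. For $n\ge0$,
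\begin{align*}
\operatorname{ad}_{V_0}^{2n}V_1&=(-1)^n\sum_j\omega_j^{2n}\sin\theta_j\,\partial_j,\\
\operatorname{ad}_{V_0}^{2n+1}V_1&=(-1)^n\sum_j\omega_j^{2n+1}\cos\theta_j\,\partial_j .
\end{align*}
If the $\omega_j^2$ are distinct and nonzero, Vandermonde's determinant shows that the span of these fields contains every $\sin\theta_j\,\partial_j$ and every $\cos\theta_j\,\partial_j$. So the parabolic H\"ormander condition holds uniformly on $\TT^k$.

By \cite{KS}, the transition density at time $1$ is then bounded. The bound depends only on bounds on the vector fields and their derivatives, and on the constant in the uniform H\"ormander condition. When $k=1$ and $\V=\R$, these quantities are uniform over the compact set $\Omega\subset(0,\infty)$. When $k=1$ and $\V=\CC$, the phase is $\theta_0+\omega t+\sigma\beta_t$ for a real Brownian motion $\beta$, so $\Gamma$ is finite and does not depend on $\omega$.

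(ii) If $\V=\CC$, then $\log J_1(1,\omega)$ is Gaussian under $\Q$, with mean $-\sigma^2/2$ and variance $\sigma^2$. We conclude because $\ell(\Phi^\omega_1)\ge|\log J_1(1,\omega)|$.

If $\V=\R$, consider the signal $Y_t=At$ with $A>\omega$. The equation $\dot\theta=\omega-A\sin\theta$ has a fixed point $z$ at which $\log J_1(z,\omega)=-\sqrt{A^2-\omega^2}$. This is less than $-R$ for large $A$. The support theorem \cite[Chap.~VI]{IW}, applied to the pair $(\theta,\log J)$, gives $\Q(\ell(\Phi^\omega_1)>R)>0$. This probability is lower semicontinuous in $\omega$, so it is bounded below on the compact set $\Omega$.\qed

\end{document}
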